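\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{\bf Crepant Resolutions, Atiyah Algebras\\ and Local Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crepant resolutions of one variety, and more generally $K$-equivalent
manifolds, have equal Hodge numbers. C.-L.~Wang conjectured that they also
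have isomorphic local moduli spaces. We attach to every $K$-equivalence a
local cohomology group which can be computed on either of the two manifolds,
and we show that it bounds the difference between their Kuranishi spaces.
This proves Wang's conjecture, in every dimension and including non-reduced
structures, when the codimension two part of the exceptional locus on
{\em one} side is smooth with nef conormal bundle. The general case is not
settled.
\end{abstract}

\section{Introduction}

All varieties are defined over ${\bf C}$. A {\em manifold} is a smooth
connected projective variety, and $\Def(X)$ denotes its Kuranishi space, a
possibly non-reduced analytic germ. Cohomology with supports, and cohomology
of non-compact varieties, are taken in the Zariski topology.

A birational map $\phi:X\dashrightarrow X'$ of $n$-dimensional manifolds is a
{\em $K$-equivalence} if $K_{Y/X}=K_{Y/X'}$ on a common resolution $Y$. Two
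projective crepant resolutions of the same variety are related in this way. We
write $U$ for the largest open set on which $\phi$ is an open immersion, and we
regard it as a subset of both $X$ and $X'$. The {\em exceptional loci}
$Z=X\setminus U$ and $Z'=X'\setminus U$ have codimension at least $2$, because
$Y\to X$ and $Y\to X'$ contract the same divisors.

Batyrev and Dais \cite[Conj.~1.3]{BD} predicted that the Hodge numbers of a
crepant resolution depend only on the singular variety. Kontsevich proved this
for all $K$-equivalent manifolds (see \cite{Ba,DL}). For integral cohomology
see \cite{SS}. On a Calabi-Yau manifold, $h^{n-1,1}$ counts complex moduli, so
it is natural to ask for a comparison of the moduli spaces themselves.

\begin{conj}{\rm (Wang \cite{Wa})}\label{wang}
$K$-equivalent manifolds have isomorphic local moduli spaces.
\end{conj}

The closest earlier results are those of Koll\'ar and Mori \cite{KM} on
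families of threefold flops and of Huybrechts \cite{Hu} on hyperk\"ahler
manifolds. The case in which $Z$ and $Z'$ both have codimension at least $3$
follows from the depth argument of Schlessinger \cite{Sc2}. The difficulty
thus lies in codimension $2$.

\begin{dfn}\label{semineg}{\rm
Let $S$ be the union of the components of $Z$ of codimension $2$, and let $N$
be the normal bundle of its smooth locus $S_{\rm reg}$ in $X$. We call $Z$
{\em seminegative} if a very general point of each component of $S$ lies on a
non-constant rational curve $f:\PP^1\to S_{\rm reg}$ such that
$\deg f^*K_X\ge0$ and $f^*N^\vee$ is nef.}
\end{dfn}

This holds, for instance, if $S$ is smooth and $N^\vee$ is nef
(Corollary \ref{smooth}).

\begin{theo}\label{main}
Let $\phi:X\dashrightarrow X'$ be a $K$-equivalence whose exceptional locus
$Z\subset X$ is seminegative. Then $\phi$ induces an isomorphism between the
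functors of deformations of $X$ and of $X'$ over local Artin
${\bf C}$-algebras. In particular, $\Def(X)\cong\Def(X')$.
\end{theo}

Nothing is assumed about $Z'$, about $H^2(X,\cO_X)$, or about the positivity
of $K_X$. Nor do we need a contraction of $Z$ or a factorization of $\phi$
into flops.

To an arbitrary $K$-equivalence and a line bundle $L$ on $X$ we shall attach a
{\em defect} $\delta(\phi,L)\in{\bf Z}_{\ge0}\cup\{\infty\}$. Theorem
\ref{main} will follow from the case $\delta=0$ of the next statement.

\begin{theo}\label{general}
Let $\phi:X\dashrightarrow X'$ be a $K$-equivalence with finite defect
$\delta=\delta(\phi,L)$. Then the completed local rings of $\Def(X)$ and
$\Def(X')$ are quotients of one complete local noetherian ring by ideals with
at most $\delta$ generators. Consequently
\[ |\dim\Def(X)-\dim\Def(X')|\le\delta .\]
If $\delta=0$, the two deformation functors are isomorphic.
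\end{theo}

\begin{rem}{\rm
These results fall short of Conjecture \ref{wang}, and their scope is more
modest than that of \cite{BD}. Definition \ref{semineg} excludes, for example,
flopping curves with normal bundle $\cO(1)\oplus\cO(-3)$. The motivic and
derived categorical forms of the problem are not addressed here.}
\end{rem}

The paper is organized as follows. In Section 2 we explain on the simplest
flop why the common open set $U$ does not determine the moduli. In Section 3
we recall a property of logarithmic $1$-forms. In Section 4 we define the
defect and show that it is the same on both sides. Section 5 contains the
vanishing theorem, and Section 6 the comparison of deformations. Applications
are given in Section 7.

\section{An example and two questions}

Let $X$ be a threefold containing a smooth rational curve $C$ with normal
bundle $N=\cO(-1)^{\oplus2}$, and let $X'$ be its flop. One would like to
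identify the deformations of both threefolds with those of $U=X\setminus C$.
In the exact sequence
\[ 0\to H^1(X,T_X)\to H^1(U,T_U)\to H^2_C(X,T_X), \]
however, the last group contains $H^0(C,T_C\otimes\det N)={\bf C}$. Locally
this class smooths the node obtained by contracting $C$.

An ample line bundle on $X$ does not survive such a smoothing. This suggests
that we deform $U$ together with a line bundle. Two questions arise.

\begin{ques}{\rm
Suppose that a line bundle removes the superfluous deformations of $U$ from
the point of view of $X$. Does it do so from the point of view of $X'$, whose
exceptional locus may be unknown?}
\end{ques}

\begin{ques}{\rm
If $H^2(X,\cO_X)\ne0$, the line bundle need not extend to every deformation of
$X$. How can one avoid losing those deformations?}
\end{ques}

They are answered in Sections 4 and 6 respectively.

\section{Logarithmic one-forms}

Statements of the following kind are known (cf.\ \cite[Thm.~31.1]{MP}). We
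include the short computation.

\begin{prop}\label{log}
Let $Z\subset X$ be closed of codimension at least $2$. Let $p:Y\to X$ be a
birational morphism of manifolds which is an isomorphism over $X\setminus Z$,
and assume that $E=p^{-1}(Z)$ is a simple normal crossing divisor. Then the
natural map $\Omega^1_X\to Rp_*\Omega^1_Y(\log E)$ is an isomorphism.
\end{prop}

\pf
Logarithmic forms are preserved by derived direct image under a proper
morphism of simple normal crossing pairs which is an isomorphism between the
complements of the boundaries \cite[Thm.~31.1]{MP}. Hence the assertion does
not depend on $Y$. By Hironaka's theorem we may assume that $p$ is a
composition of blow-ups $b:\tilde V\to V$. Each centre $W$ is smooth of
codimension $c\ge2$ and has normal crossings with the exceptional divisor
$D=\sum D_i$ created before.

Let $G$ be the exceptional divisor of $b$, let $\tilde D_i$ be the strict
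transforms, and set $\tilde D=G+\sum\tilde D_i$. It suffices to show that
$Rb_*\Omega^1_{\tilde V}(\log\tilde D)=\Omega^1_V(\log D)$. Compare the
sequence
\[ 0\to\Omega^1_{\tilde V}(\log G)\to\Omega^1_{\tilde V}(\log\tilde D)
\to\bigoplus_i\cO_{\tilde D_i}\to0 \]
with the residue sequence of $(V,D)$. Since $Rb_*\cO_{\tilde D_i}=\cO_{D_i}$,
we are reduced to the case $D=0$.

Choose local coordinates with $W=\{x_1=\dots=x_c=0\}$. On the chart where
$G=\{x_1=0\}$ we have $d(x_i/x_1)=dx_i/x_1-(x_i/x_1)\,dx_1/x_1$. Therefore
\[ \Omega^1_{\tilde V}(\log G)=\bigoplus_{i\le c}\cO(G)\,dx_i\ \oplus\
\bigoplus_{i>c}\cO\,dx_i .\]
As $c\ge2$, we have $Rb_*\cO(G)=Rb_*\cO=\cO_V$, and the claim follows.
\epf

\section{The defect of a $K$-equivalence}

Fix a $K$-equivalence $\phi$. Choose a common resolution $p:Y\to X$,
$q:Y\to X'$ which is an isomorphism over $U$ and for which $E=Y\setminus U$ is
a simple normal crossing divisor. Thus $E=p^{-1}(Z)=q^{-1}(Z')$. We put
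\[ R:=K_{Y/X}=K_{Y/X'}. \]

Let $L$ be a line bundle on $X$. Its restriction to $U$ extends uniquely to a
line bundle $L'$ on $X'$. Let $\cA_X$ be the {\em Atiyah algebra} of $L$, i.e.,
the sheaf of differential operators of order at most $1$ on $L$. It is an
extension
\[ 0\to\cO_X\to\cA_X\to T_X\to0, \]
whose splittings are the connections on $L$. In the same way $L'$ defines
$\cA_{X'}$. Both sheaves restrict to the same sheaf $\cA_U$ on $U$.

Let $\cA_Y$ be the sheaf of operators of order at most $1$ on $p^*L$ whose
symbol lies in $T_Y(-\log E)$. The bundles $p^*L$ and $q^*L'$ differ by a
divisor supported on $E$. If $g$ is a local equation of such a divisor and
$\xi$ is a logarithmic vector field, then $\xi(g)/g$ is regular. Hence $q^*L'$
gives the {\em same} extension $\cA_Y$ of $\cA_U$.

\begin{theo}\label{symm}
There are isomorphisms
\[ Rp_*\cA_Y(R)\cong\cA_X,\qquad Rq_*\cA_Y(R)\cong\cA_{X'} \]
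which are the identity over $U$. In particular, for all $i$,
\[ H^i_Z(X,\cA_X)\cong H^i_E(Y,\cA_Y(R))\cong H^i_{Z'}(X',\cA_{X'}). \]
\end{theo}

\pf
We have $\cA_Y=p^*\cA_X\times_{p^*T_X}T_Y(-\log E)$. Dually, the pull-back of
$0\to\Omega^1_X\to\cA_X^\vee\to\cO_X\to0$ maps to
\[ 0\to\Omega^1_Y(\log E)\to\cA_Y^\vee\to\cO_Y\to0 .\]
By \ref{log} and the equality $Rp_*\cO_Y=\cO_X$, we get
$\cA_X^\vee\cong Rp_*\cA_Y^\vee$. Since $p^!\cO_X=\cO_Y(R)$, Grothendieck
duality gives
\[ Rp_*\cA_Y(R)\cong R{\cal H}om(Rp_*\cA_Y^\vee,\cO_X)\cong\cA_X .\]
The same argument applies to $q$, because $q^!\cO_{X'}$ is also $\cO_Y(R)$.
Taking sections with supports yields the last assertion.
\epf

\begin{dfn}{\rm
The {\em defect} of $\phi$ with respect to $L$ is
\[ \delta(\phi,L):=\dim H^2_Z(X,\cA_X)=\dim H^2_{Z'}(X',\cA_{X'}). \]}
\end{dfn}

\begin{rem}{\rm
The same proof shows that $Rp_*(T_Y(-\log E)(R))\cong T_X$. Hence every
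$K$-equivalence gives isomorphisms $H^i(X,T_X)\cong H^i(X',T_{X'})$ which
commute with restriction to $U$.}
\end{rem}

\section{Vanishing of the defect}

We keep the notation of Definition \ref{semineg}, and we take $L$ ample.

\begin{prop}\label{curve}
Let $f:\PP^1\to S_{\rm reg}$ be non-constant. Assume that $f^*T_S$ and
$f^*N^\vee$ are nef and that $\deg f^*K_X\ge0$. Then for all $j\ge0$
\[ H^0\bigl(\PP^1,f^*({\rm Sym}^jN\otimes\det N\otimes\cA_X)\bigr)=0 .\]
\end{prop}

\pf
Write $f^*T_S=\bigoplus\cO(a_i)$ with all $a_i\ge0$, and put $m=\sum a_i$.
Since $df:\cO(2)\to f^*T_S$ is non-zero, we have $m\ge2$. Moreover,
\[ \deg f^*\det N=-\deg f^*K_X-m\le-m .\]
Both summands of $f^*N$ have degree at most $0$. Thus every summand of
$f^*({\rm Sym}^jN\otimes\det N)$ has degree at most $-m$. It is therefore
enough to exclude a non-zero homomorphism $s:\cO(m)\to f^*\cA_X$.

There is no non-zero map from $\cO(m)$ to $\cO$ or to $f^*N$. So the symbol of
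$s$ would be a non-zero map $\cO(m)\to f^*T_S$. This forces
$f^*T_S=\cO(m)\oplus\cO^{\oplus(n-3)}$, and the symbol is an isomorphism onto
the first summand. The differential $df$ also takes values in this summand.
Hence $s$ provides a lift of $df$ to a map $T_{\PP^1}\to f^*\cA_X$.

Such a lift splits the Atiyah sequence of $f^*L$. A line bundle with a
connection has degree $0$, which contradicts the ampleness of $L$.
\epf

\begin{theo}\label{vanish}
If $Z$ is seminegative and $L$ is ample, then $\delta(\phi,L)=0$.
\end{theo}

\pf
A vector bundle on a smooth variety has no local cohomology in degrees below
the codimension of the support. Applying this to $Z\setminus S$ and to
${\rm Sing}\,S$, which have codimension at least $3$, we obtain
\[ H^2_Z(X,\cA_X)=H^2_S(X,\cA_X)\hookrightarrow
H^0\bigl(X\setminus{\rm Sing}\,S,\ {\cal H}^2_S(\cA_X)\bigr). \]

Let $I$ be the ideal of $S$. Over $S_{\rm reg}$, the sheaf
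${\cal H}^2_S(\cA_X)$ is the union of the subsheaves $F_j$ annihilated by
$I^{j+1}$, and
\[ F_j/F_{j-1}\cong{\rm Sym}^jN\otimes\det N\otimes\cA_X .\]
Suppose that a section is non-zero along some connected component of
$S_{\rm reg}$. There it lies in a smallest $F_j$, and it defines a non-zero
section $\sigma$ of the vector bundle $F_j/F_{j-1}$.

Choose a very general point $x$ of this component, so that $\sigma(x)\neq0$,
and a curve $f$ through $x$ as in \ref{semineg}. A rational curve through a
very general point of a smooth variety is free \cite[II.3.11]{Ko}, so $f^*T_S$
is nef. By \ref{curve}, $f^*\sigma=0$, a contradiction.
\epf

\section{Comparison of deformations}

For a differential graded Lie algebra $\fa$, let $\Def_\fa(A)$ be the set of
Maurer-Cartan elements of $\fa^1\otimes\fm_A$ modulo gauge equivalence. The
Kodaira-Spencer algebra $A^{0,*}(X,T_X)$ gives in this way the deformation
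functor of $X$. We shall use the following theorem of Deligne and
Goldman-Millson \cite[Thm.~2.4]{GM}.

\begin{theo}\label{gm}
Let $\fa\to\fb$ be a morphism of non-negatively graded differential graded Lie
algebras over ${\bf C}$ which is bijective on $H^0$ and $H^1$ and injective on
$H^2$. Then $\Def_\fa\to\Def_\fb$ is an isomorphism.
\end{theo}

Let $L$ again be arbitrary. Put
\[ \fa_X=A^{0,*}(X,\cA_X),\quad \fa_{X'}=A^{0,*}(X',\cA_{X'}),\quad
\fa_U=\bigcup_{k\ge0}A^{0,*}(Y,\cA_Y(kE)). \]
By restriction, these are differential graded Lie subalgebras of the Dolbeault
algebra of $\cA_U$. Both $p^*\cA_X$ and $q^*\cA_{X'}$ are contained in
$\cA_Y(kE)$ for large $k$. Hence
\[ \fa_X\subset\fa_U\supset\fa_{X'} .\]
The inclusion $U\subset Y$ is affine. So, by GAGA, the cohomology of $\fa_U$ is
the algebraic cohomology $H^*(U,\cA_U)$. The inclusion of $\fa_X$ represents
the restriction map, and therefore
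\begin{equation}\label{cone}
H^i(\fa_U/\fa_X)\cong H^{i+1}_Z(X,\cA_X).
\end{equation}
The same holds for $X'$.

Let $\fh$ be the graded space of global antiholomorphic forms on $Y$. These
forms are birational invariants, so $\fh$ is also the space of antiholomorphic
forms on $X$ and on $X'$. Through $\cO\subset\cA$ we regard $\fh$ as a subspace
of $\fa_X\cap\fa_{X'}$. Its elements are $\bar\partial$-closed, because
holomorphic forms on a projective manifold are closed. They are central in
$\fa_U$, because vector fields of type $(1,0)$ annihilate their coefficients.
We may thus form the differential graded Lie algebras
\[ \fb_X=\fa_X/\fh\ \subset\ \fb_U=\fa_U/\fh\ \supset\ \fb_{X'}=\fa_{X'}/\fh .\]

\begin{prop}\label{ks}
The symbol map $\fb_X\to A^{0,*}(X,T_X)$ is a quasi-isomorphism. Hence
$\Def_{\fb_X}$ is the deformation functor of $X$. The same holds for $X'$.
\end{prop}

\pf
The map is surjective, with kernel $A^{0,*}(X)/\fh$. On a compact K\"ahler
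manifold the harmonic forms of type $(0,i)$ are exactly the antiholomorphic
ones. So the kernel is acyclic, and \ref{gm} applies.
\epf

\noindent{\bf Proof of Theorem \ref{general}.}
We have $\fb_U/\fb_X=\fa_U/\fa_X$ and $H^1_Z(X,\cA_X)=0$. By (\ref{cone}), the
inclusion $\fb_X\subset\fb_U$ is bijective on $H^0$, and there is an exact
sequence
\begin{equation}\label{seq}
0\to H^1(\fb_X)\to H^1(\fb_U)\to H^2_Z(X,\cA_X)\to H^2(\fb_X)\to H^2(\fb_U).
\end{equation}
There is a similar sequence for $X'$. By \ref{symm}, its middle term also has
dimension $\delta$.

If $\delta=0$, then \ref{gm} gives
$\Def_{\fb_X}\cong\Def_{\fb_U}\cong\Def_{\fb_{X'}}$. Together with \ref{ks},
this proves the last assertion.

Now let $\delta$ be finite. Then $H^1(\fb_U)$ is finite-dimensional, so
$\Def_{\fb_U}$ has a hull $(P,\fm)$ by \cite{Sc1}. Let $O$ be the hull of
$\Def_{\fb_X}$, i.e., the completed local ring of $\Def(X)$. Versality gives a
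homomorphism $P\to O$. By (\ref{seq}) it is injective on tangent spaces, and
hence surjective. We must show that its kernel $I$ satisfies
$\dim I/\fm I\le\delta$.

We first describe the relative obstruction. Let $A'\to A$ be a surjection of
local Artin algebras whose kernel $J$ is annihilated by $\fm_{A'}$. Let $y$ be
a Maurer-Cartan element of $\fb_U\otimes\fm_{A'}$ whose reduction lies in
$\fb_X\otimes\fm_A$. Then $[y,y]$ lies in $\fb_X\otimes\fm_{A'}$. So the image
of $y$ in $(\fb_U/\fb_X)^1\otimes J$ is closed, and it defines a class
\[ o(y)\in H^2_Z(X,\cA_X)\otimes J .\]
If $o(y)=0$, there is $z\in\fb_U^0\otimes J$ such that $y-\bar\partial z$ lies
in $\fb_X\otimes\fm_{A'}$. This element is gauge equivalent to $y$.

By the Artin-Rees lemma, choose $\nu\ge2$ with $I\cap\fm^\nu\subset\fm I$. Put
\[ A'=P/(\fm I+\fm^\nu),\qquad A=O/\fm^\nu O,\qquad J=I/\fm I .\]
Gauge transformations lift from $A$ to $A'$. Hence the versal object over $A'$
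is represented by an element $y$ as above.

Suppose that $\dim J>\delta$. Then some non-zero linear form on $J$ kills
$o(y)$. Let $A''$ be the quotient of $A'$ by the kernel of this form. The
versal object over $A''$ comes from $\fb_X$, hence from a homomorphism
$O\to A''$. The composition $P\to O\to A''$ and the quotient map $P\to A''$
induce the same object. They therefore agree on cotangent spaces, and
$O\to A''$ is surjective. Since $\fm^\nu A''=0$, the algebra $A''$ is a
quotient of $A$. This is impossible, because its length exceeds that of $A$ by
one.

Thus $I$ has at most $\delta$ generators. The same argument, with the same
ring $P$, applies to $X'$. By Krull's theorem, the dimensions of $\Def(X)$ and
$\Def(X')$ both lie between $\dim P-\delta$ and $\dim P$.
\epf

\noindent{\bf Proof of Theorem \ref{main}.}
Take $L$ ample on $X$. By \ref{vanish}, $\delta(\phi,L)=0$. By \ref{general},
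the deformation functors are isomorphic, and hence so are their hulls.
Formally isomorphic analytic germs are isomorphic, by Artin's approximation
theorem \cite{Ar}.
\epf

\section{Applications}

Rational curves of canonical degree $0$ always exist in the exceptional locus.

\begin{prop}\label{cover}
Every point $x\in Z$ lies on a rational curve $C\subset Z$ with
$K_X\cdot C=0$.
\end{prop}

\pf
Choose $y\in p^{-1}(x)$ and put $x'=q(y)$. Since $X'$ is smooth, the fibre
$q^{-1}(x')$ is rationally chain connected.

Suppose that $p$ contracts this fibre. By Zariski's main theorem, $\phi^{-1}$
is then a morphism near $x'$. It is crepant, hence \'etale, and being
birational it is an open immersion. This gives $x\in U$, a contradiction.

So some chain of rational curves in $q^{-1}(x')$ starts at $y$ and is not
contracted by $p$. Its first non-contracted member $\tilde C$ maps onto a
curve $C$ through $x$. We have $C\subset Z$ because $\tilde C\subset E$.
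Finally, $p^*K_X\cdot\tilde C=q^*K_{X'}\cdot\tilde C=0$.
\epf

\begin{coro}\label{smooth}
Let $X$ and $X'$ be $K$-equivalent manifolds, for instance two projective
crepant resolutions of a projective variety. Assume that the codimension two
part $S$ of $Z$ is smooth or empty, and that its conormal bundle is nef on
every rational curve $C\subset S$ with $K_X\cdot C=0$. Then
$\Def(X)\cong\Def(X')$.
\end{coro}

\pf
A general point of a component of $S$ lies on no other component of $Z$. The
curve given by \ref{cover} is therefore contained in $S$. So $Z$ is
seminegative, and \ref{main} applies.
\epf

This covers ordinary flops, Mukai flops and Reid's pagodas. The components of
$Z$ of higher codimension are unrestricted and may meet $S$, as in the
following example.

\begin{exam}{\rm
Regard $\PP^5$ as the space of symmetric $3\times3$ matrices up to scale. Let
$o$ be the identity matrix and $V$ the Veronese surface. Let $Q$ be the blow-up
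of $\PP^5$ along $V$ and $o$, with exceptional divisors $F$ and $G$ and
hyperplane class $H$. Inversion of matrices is a biregular involution $\iota$
of $Q$. It preserves the class
\[ M=3H-F-2G=-\tfrac12K_Q .\]

Put $N=\cO(-2)\oplus\cO(-3)$ on $\PP^4$. The divisor at infinity in the
projective completion of $N$ is the blow-up of $\PP^5$ at $o$, with normal
bundle $3H-2G$. Let $X$ be the blow-up of this completion along the copy of $V$
at infinity. The strict transform of the divisor at infinity is $Q$, with
normal bundle $M$. Moreover, $X$ contains the total space of $M$ as an open
subset. The complement is the union of the zero section $\PP^4$ and a threefold
ruled over $V$, which meets $\PP^4$.

A lift of $\iota$ to $M$ is a birational self-map $\phi$ of the sixfold $X$.
There is a rational $6$-form on $X$ with divisor $-3Q$. The map $\phi$ is an
isomorphism near $Q$ and preserves this form up to a scalar, so it is a
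$K$-equivalence. Now blow up $X$ along any smooth subvariety $B\subset Q$ on
one side, and along $\iota(B)$ on the other. This gives a pair of
$K$-equivalent sixfolds. The only possible exceptional component of codimension
two is $\PP^4$, whose conormal bundle is ample. By \ref{smooth}, the two
sixfolds have isomorphic Kuranishi spaces.}
\end{exam}

\end{document}
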